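\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tS}{\tilde{\mathbb{S}}^3}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Quarter-Plane Toeplitz Operators via a Cone]{A Short Proof of the Index Theorem for Quarter-Plane Toeplitz Operators via the Cone over the Toeplitz Algebra}
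\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hayashi's theorem, which computes the index of a family of (self-adjoint) Fredholm quarter-plane Toeplitz operators with rational matrix symbols from an extension of the symbols to a three-sphere.
The unital cone over the Toeplitz algebra maps onto both the Toeplitz algebra and the continuous functions on the disk.
Through these two maps, the half-plane operators and the extended symbol are images of one explicit invertible element, and the theorem follows from the naturality of boundary maps in $K$-theory.
The same argument applies in the presence of real structures.
We also remove the assumption that the symbols are rational.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{Sect.1}
Corner states of a lattice Hamiltonian whose bulk and edges are gapped are counted by the index of a Toeplitz operator on a discrete quarter-plane \cite{Ha18}.
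By the work of Simonenko and Douglas--Howe \cite{Sim67, DH71}, such an operator is Fredholm exactly when its two half-plane operators are invertible.
Its index was computed by Coburn--Douglas--Singer through a deformation to a normal form \cite{CDS72}, by Dudu\v{c}ava through matrix factorizations \cite{Dud77}, and by Park through cyclic cohomology \cite{Pa90}.
Hayashi \cite{Ha23} found a geometric formula for rational matrix symbols.
He extended the symbol from the torus to the boundary of the bidisk by means of Gohberg--Kre{\u\i}n factorizations, and showed that the index is the winding number of this extension.
His main theorem \cite[Theorem~4.1]{Ha23} covers families over any compact Hausdorff space, including self-adjoint families.
It is the basis of his later work on inversion-symmetric topological insulators \cite{Ha25}.

The proof in \cite{Ha23} is the only one known to us.
It brings the half-plane operators to the normal form of \cite{CDS72}, using the K\"unneth theorem and the homotopy lifting property for spaces of unitaries in the Toeplitz algebra.
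Two homomorphisms into an auxiliary quotient of a relative $K$-group are then built from chosen homotopies, shown to be independent of the choices by arguments involving Kuiper's theorem, and compared.
The continuity of the extended symbol is taken from \v{S}ubin's work on factorizations with parameters \cite{Su67}.

The proof given here needs none of these steps.
A function $F$ on the closed disk gives a path of Toeplitz operators, whose symbol at time $t$ is the restriction of $F$ to the circle of radius $t$.
This path belongs to the unital cone over the Toeplitz algebra.
Its endpoint is the Toeplitz operator of the boundary value of $F$, and its symbols recover $F$.
If we apply this to both halves of the extended symbol, we obtain one invertible element that maps to both sides of the index formula.
Passing to symbols loses no $K$-theory, since the kernel is the cone over the compact operators, and this proves the theorem.
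We rely only on the Fredholm criterion, the factorization of a single rational matrix function, and the basic properties of $K$-theory, all recalled in Sect.~\ref{Sect.2}.
The extended symbol is constructed in Sect.~\ref{Sect.3}, and the theorem is proved in Sect.~\ref{Sect.4}.

Several ideas come from earlier work.
The extended symbol is Hayashi's, and so is the observation that the Toeplitz operators along the above path are invertible \cite[Lemma~3.2]{Ha23}, whose short proof we include.
In place of \v{S}ubin's theorem we use the Berezin transform \cite{Be72} of the classical formula for the inverse of a Toeplitz operator.
That the Toeplitz index inverts the Bott map goes back to Atiyah \cite{At68}.
Comparing an analytic and a topological class through an algebra that maps to both sides, with a contractible kernel on one side, is the mechanism of the deformation arguments of Connes \cite[Sect.~II.5]{Co94} and Elliott--Natsume--Nest \cite{ENN93}.
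The algebra of pairs of half-plane operators is a quantum three-sphere \cite{BHMS05}, as noted in \cite{Ha25}, and homomorphisms that are invertible in $K$-theory are used to compare quantum spaces in \cite{DHMZ}.
Our contribution is to see that the extended symbol lifts to the cone, and that this lift alone gives the theorem.

The last two sections are not needed for the main theorem.
Sect.~\ref{Sect.5} proves its real version \cite[Theorem~5.4]{Ha23}, for which the equivariant fibrations of \cite{Ha23} also become unnecessary.
Sect.~\ref{Sect.6} extends both versions to all continuous symbols, and hence to Hamiltonians of infinite hopping range.

\section{Preliminaries}
\label{Sect.2}
This section fixes notation and states the known results that we use.
Let $\T$ be the unit circle, $D_+$ the open unit disk, $\D^2 = \T \cup D_+$, and $D_- = (\C \cup \{\infty\}) \setminus \D^2$.
We put
\begin{equation*}
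	\tS = \partial(\D^2 \times \D^2) = (\T \times \D^2) \cup (\D^2 \times \T).
\end{equation*}
All $C^*$-algebras below are nuclear, so tensor products preserve short exact sequences.

\subsection{Toeplitz Operators}
\label{Sect.2.1}
We identify $l^2(\Z_{\geq 0})$ with the Hardy space $H^2$.
For $g \in C(\T, M_n(\C))$, the Toeplitz operator $T_g$ is the compression to $H^2 \otimes \C^n$ of multiplication by $g$.
It satisfies $\|T_g\| \leq \|g\|_\infty$ and $T_g^* = T_{g^*}$.
The Toeplitz algebra $\TT$ has the symbol map $\sigma \colon \TT \to C(\T)$, $\sigma(T_g) = g$, whose kernel is the algebra $\K$ of compact operators.

For $f \in C(\T^2, M_n(\C))$, compression to $l^2(\Z_{\geq 0} \times \Z_{\geq 0}) \otimes \C^n$ gives the quarter-plane Toeplitz operator $T^{0,\infty}_f \in M_n(\TT \otimes \TT)$.
Its images under $\sigma \otimes 1$ and $1 \otimes \sigma$ are the half-plane Toeplitz operators, which we regard as the loops
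\begin{equation*}
	T^0_f \colon z \mapsto T_{f(z,\cdot)}, \qquad T^\infty_f \colon w \mapsto T_{f(\cdot,w)} \qquad (z, w \in \T).
\end{equation*}
By \cite{DH71}, $T^{0,\infty}_f$ is Fredholm if and only if $T^0_f$ and $T^\infty_f$ are invertible, that is, if and only if all $T_{f(z,\cdot)}$ and $T_{f(\cdot,w)}$ are invertible.

\subsection{Canonical Factorizations}
\label{Sect.2.2}
Let $\cA_\pm$ be the algebra of continuous functions $\T \cup D_\pm \to M_n(\C)$ that are holomorphic on $D_\pm$.
Multiplication by an element of $\cA_+$ preserves $H^2 \otimes \C^n$, and multiplication by an element of $\cA_-$ preserves its orthogonal complement.
Hence
\begin{equation}\label{product}
	T_{a_- g a_+} = T_{a_-} T_g T_{a_+} \qquad (a_\pm \in \cA_\pm, \ g \in C(\T, M_n(\C))).
\end{equation}
In particular, if $a_\pm$ is invertible in $\cA_\pm$, then $T_{a_- a_+}$ is invertible and
\begin{equation}\label{inverse}
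	T_{a_- a_+}^{-1} = T_{a_+^{-1}} T_{a_-^{-1}}.
\end{equation}
Conversely, if $g$ is a rational matrix function without poles on $\T$ and $T_g$ is invertible, then $g = g_- g_+$ on $\T$ with $g_\pm$ invertible in $\cA_\pm$ \cite{GK58, CG81}.
This is called a {\em canonical factorization}.

\subsection{$K$-Theory}
\label{Sect.2.3}
For a unital $C^*$-algebra $A$, an invertible matrix over $A$ defines a class in $K_1(A)$.
A self-adjoint invertible matrix $h$ of even size $n$ defines the class $[h] = [1_{(0,\infty)}(h)] - [1_{n/2}]$ in $K_0(A)$.
Both classes are natural for unital $*$-homomorphisms.
We write $K^{-i}(X) = K_i(C(X))$ and $K^{-i}_\cpt(Y) = K_i(C_0(Y))$.

We use homotopy invariance, the six-term exact sequence with its natural boundary maps $\partial$, and the natural bilinear external product $\times$ (see \cite[Chapter~4]{HR00}).
The map $\partial$ on $K_1$ is normalized to give the Fredholm index.
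Let $[z] \in K_1(C(\T))$ be the class of the coordinate function.
Its image under the boundary map for $\sigma$ is $-[p] \in K_0(\K)$, where $p$ is a rank-one projection, since the unilateral shift has index $-1$.
Its image under the boundary map for the restriction $C(\D^2) \to C(\T)$ is the Bott class $b \in K_0(C_0(D_+))$.
Bott periodicity says that $y \mapsto b \times y$ is an isomorphism $K^j_\cpt(Y) \to K^j_\cpt(D_+ \times Y)$ for every locally compact Hausdorff space $Y$ \cite{At68}.

We will apply the following standard construction to three algebras.
Let $q \colon E \to C(\T)$ be a surjective $*$-homomorphism with $E$ unital, let $I = \Ker q$, and set
\begin{equation*}
	\Sigma(E) = \bigl\{ (a^0, a^\infty) \in (C(\T) \otimes E) \oplus (E \otimes C(\T)) \bigm| (1 \otimes q) a^0 = (q \otimes 1) a^\infty \bigr\}.
\end{equation*}

\begin{lemma}\label{pullback}
The map $(q \otimes 1, 1 \otimes q)$ gives an exact sequence
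\begin{equation}\label{sequence}
	0 \to I \otimes I \to E \otimes E \to \Sigma(E) \to 0,
\end{equation}
which is natural for $*$-homomorphisms compatible with the maps to $C(\T)$.
\end{lemma}
\begin{proof}
The kernel is the intersection of the closed ideals $I \otimes E$ and $E \otimes I$.
This equals their product, which is $I \otimes I$.
Given $(a^0, a^\infty) \in \Sigma(E)$, choose $c \in E \otimes E$ with $(q \otimes 1)c = a^0$.
Then $a^\infty - (1 \otimes q)c$ is killed by $q \otimes 1$, so it equals $(1 \otimes q)c'$ for some $c' \in I \otimes E$.
The element $c + c'$ maps to $(a^0, a^\infty)$.
Naturality is clear.
\end{proof}

For $E = \TT$, this is the extension of \cite{DH71, Pa90}, and $\Sigma(\TT)$ is the algebra denoted by $\mathcal{S}^{0,\infty}$ in \cite{Ha23}.
For $E = C(\D^2)$, we have $\Sigma(E) = C(\tS)$, and (\ref{sequence}) is the sequence of the pair $(\D^2 \times \D^2, \tS)$.

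\section{Extension of Symbols and the Berezin Transform}
\label{Sect.3}
In this section, we construct Hayashi's extended symbol and prove the properties that we need.
Let $g$ be a rational matrix function without poles on $\T$ such that $T_g$ is invertible.
Following \cite{Ha23}, we take a canonical factorization $g = g_- g_+$ and put
\begin{equation*}
	g^e(z) = g_-(\bar{z}^{-1})\, g_+(z) \qquad (z \in \D^2).
\end{equation*}
This is a continuous map $\D^2 \to GL_n(\C)$ extending $g$.
For $0 \leq t \leq 1$, we write $g^e(t\,\cdot)$ for the function $\zeta \mapsto g^e(t\zeta)$ on $\T$.
For $z \in D_+$, the normalized reproducing kernel of $H^2$ gives an isometry
\begin{equation*}
	k_z \colon \C^n \to H^2 \otimes \C^n, \qquad (k_z v)(\zeta) = \frac{(1-|z|^2)^{1/2}}{1 - \bar{z}\zeta}\, v,
\end{equation*}
whose adjoint is $k_z^* h = (1-|z|^2)^{1/2} h(z)$.

\begin{lemma}\label{onevariable}
The operator $T_{g^e(t\,\cdot)}$ is invertible for $0 \leq t \leq 1$, and
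\begin{equation}\label{berezin}
	g^e(z)^{-1} = k_z^*\, T_g^{-1}\, k_z \qquad (z \in D_+).
\end{equation}
\end{lemma}
\begin{proof}
For $t = 0$, the symbol is a constant invertible matrix.
For $t > 0$, we have $g^e(t\zeta) = g_-(\zeta/t)\, g_+(t\zeta)$ on $\T$.
The two factors are invertible in $\cA_-$ and $\cA_+$, so (\ref{inverse}) applies.

For $a_+ \in \cA_+$, the formula for $k_z^*$ gives $k_z^* T_{a_+} = a_+(z) k_z^*$.
Taking adjoints gives $T_{a_-} k_z = k_z\, a_-(\bar{z}^{-1})$ for $a_- \in \cA_-$.
Thus, by (\ref{inverse}),
\begin{equation*}
	k_z^* T_g^{-1} k_z = k_z^* T_{g_+^{-1}} T_{g_-^{-1}} k_z = g_+(z)^{-1} g_-(\bar{z}^{-1})^{-1} = g^e(z)^{-1}. \qedhere
\end{equation*}
\end{proof}

Formula (\ref{berezin}) shows that $g^e$ does not depend on the factorization, and that $g^e$ is hermitian if $g$ is.
For two such functions $g_1$ and $g_2$, it also gives
\begin{equation}\label{estimate}
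	\sup_{z \in \D^2} \| g_1^e(z)^{-1} - g_2^e(z)^{-1} \| \leq \| T_{g_1}^{-1} - T_{g_2}^{-1} \|.
\end{equation}
Hence $g \mapsto g^e$ is continuous for the supremum norms on $\T$ and $\D^2$.

Now let $X$ be a compact Hausdorff space.
Let $f \colon \T^2 \times X \to GL_n(\C)$ be continuous, and suppose that each $f(x) = f(\cdot,\cdot,x)$ is rational and each $T^{0,\infty}_{f(x)}$ is Fredholm.
By Sect.~\ref{Sect.2.1}, the above construction applies in either variable.
The {\em extended symbol} of $f$ is
\begin{equation}\label{extended}
f^E(z,w,x) =
\begin{cases}
	f(z,\cdot,x)^e(w), & (z,w) \in \T \times \D^2,\\
	f(\cdot,w,x)^e(z), & (z,w) \in \D^2 \times \T.
\end{cases}
\end{equation}
Both expressions are continuous by (\ref{estimate}), and both equal $f$ on $\T^2 \times X$.
So $f^E \colon \tS \times X \to GL_n(\C)$ is continuous, and it is hermitian if $f$ is.

\section{The Index Theorem via the Cone over the Toeplitz Algebra}
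\label{Sect.4}
We first describe the two sides of the index formula.
Let $f$ be as in (\ref{extended}) and let $i \in \{0,1\}$.
When $i = 0$, we assume that $f$ is hermitian and $n$ is even.
Below, $\partial$ is the boundary map of (\ref{sequence}) tensored with $C(X)$.

The pair $(T^0_f, T^\infty_f)$ defines a class in $K_i(\Sigma(\TT) \otimes C(X))$.
As in \cite[Sect.~4]{Ha23}, the index $[T^{0,\infty}_f] \in K^{-i+1}(X)$ of the family of Fredholm operators (self-adjoint ones when $i=0$) is the boundary of this class.
Writing out the identification of $K_{i-1}(\K \otimes \K \otimes C(X))$ with $K^{-i+1}(X)$, we have
\begin{equation}\label{defindex}
	\partial [(T^0_f, T^\infty_f)] = [p] \times [p] \times [T^{0,\infty}_f].
\end{equation}

The extended symbol defines a class $[f^E]$ in
\begin{equation*}
	K^{-i}(\tS \times X) \cong K^{-i}(X) \oplus K^{-i}_\cpt(\R^3 \times X).
\end{equation*}
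Let $\beta \colon K^{-i}(\tS \times X) \to K^{-i+1}(X)$ be the projection to the second summand followed by Bott periodicity.
Since the bidisk is contractible, $\partial$ vanishes on the first summand and is the suspension isomorphism on the second.
Thus $\beta$ is characterized by
\begin{equation}\label{defbeta}
	\partial \xi = b \times b \times \beta(\xi) \quad \text{in } K^{-i+1}_\cpt(D_+ \times D_+ \times X).
\end{equation}
This formula also fixes the orientation, which is that of \cite[Example~4.9]{Ha23}.
Indeed, $b \times b$ is the boundary of the class of $\left(\begin{smallmatrix} z & -\bar{w} \\ w & \bar{z} \end{smallmatrix}\right)$ in $K^{-1}(\tS)$, so $\beta$ sends this class to $1$.

\begin{theorem}[{Hayashi \cite[Theorem~4.1]{Ha23}}]\label{main}
Let $X$ be a compact Hausdorff space and $i \in \{0,1\}$.
Let $f \colon \T^2 \times X \to GL_n(\C)$ be continuous, with hermitian values and $n$ even if $i = 0$.
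Suppose that $f(x)$ is rational and $T^{0,\infty}_{f(x)}$ is Fredholm for every $x \in X$.
Then
\begin{equation*}
	[T^{0,\infty}_f] = \beta([f^E]) \quad \text{in } K^{-i+1}(X).
\end{equation*}
\end{theorem}

\subsection{Construction of the Diagram}
\label{Sect.4.1}
The unital cone over the Toeplitz algebra is
\begin{equation*}
	\CC = \{ a \in C([0,1], \TT) \mid a(0) \in \C 1 \}.
\end{equation*}
It has two unital $*$-homomorphisms
\begin{align*}
	\eps &\colon \CC \to \TT, & \eps(a) &= a(1),\\
	\rho &\colon \CC \to C(\D^2), & \rho(a)(t\zeta) &= \sigma(a(t))(\zeta) \qquad (0 \leq t \leq 1, \ \zeta \in \T).
\end{align*}
The function $\rho(a)$ is well defined and continuous because $a(0)$ is a scalar.
The map $\rho$ is onto, since $F \in C(\D^2)$ is the image of the path $t \mapsto T_{F(t\,\cdot)}$.
The kernel of $\rho$ is $C_0((0,1], \K)$.

Both maps lie over the surjection $q \colon \CC \to C(\T)$ given by
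\begin{equation*}
	q(a) = \sigma(\eps(a)) = \rho(a)|_\T.
\end{equation*}
Let $\JJ = \Ker q$.
Then $\eps$ maps $\JJ$ into $\K$, and $\rho$ maps $\JJ$ onto $C_0(D_+)$.
By Lemma~\ref{pullback}, we have a commutative diagram
\begin{equation}\label{diagram}
\vcenter{
\xymatrix@C=1.3em{
K_i(\Sigma(\TT) \otimes C(X)) \ar[d]_{\partial} & K_i(\Sigma(\CC) \otimes C(X)) \ar[l]_-{\eps_*} \ar[r]^-{\rho_*} \ar[d]_{\partial} & K^{-i}(\tS \times X) \ar[d]_{\partial} \\
K_{i-1}(\K \otimes \K \otimes C(X)) & K_{i-1}(\JJ \otimes \JJ \otimes C(X)) \ar[l]_-{\eps_*} \ar[r]^-{\rho_*} & K^{-i+1}_\cpt(D_+ \times D_+ \times X)
}}
\end{equation}
where we keep the letters $\eps$ and $\rho$ for all induced maps.
Let $e \in K_0(\JJ)$ be the image of $[z]$ under the boundary map for $q$.
By naturality and Sect.~\ref{Sect.2.3},
\begin{equation}\label{generator}
	\eps_* e = -[p], \qquad \rho_* e = b.
\end{equation}

\begin{lemma}\label{iso}
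The map $\rho_*$ in the bottom row of {\upshape (\ref{diagram})} is an isomorphism.
\end{lemma}
\begin{proof}
For any nuclear $C^*$-algebra $B$, the sequence
\begin{equation*}
	0 \to C_0((0,1], \K) \otimes B \to \JJ \otimes B \xrightarrow{\rho \otimes 1} C_0(D_+) \otimes B \to 0
\end{equation*}
is exact and its ideal is contractible.
So $\rho \otimes 1$ is an isomorphism in $K$-theory.
Apply this once for each of the two factors $\JJ$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{Sect.4.2}
For $z, w \in \T$, $0 \leq t \leq 1$ and $x \in X$, put
\begin{equation*}
	u^0(z,t,x) = T_{f^E(z,\, t\,\cdot,\, x)}, \qquad u^\infty(t,w,x) = T_{f^E(t\,\cdot,\, w,\, x)}.
\end{equation*}
These functions are norm continuous, since $f^E$ is continuous, and they take values in $M_n(\C)$ at $t = 0$.
At $t = 1$, both have the symbol $f$.
Therefore
\begin{equation*}
	u = (u^0, u^\infty) \in M_n(\Sigma(\CC) \otimes C(X)).
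\end{equation*}
All values of $u^0$ and $u^\infty$ are invertible by Lemma~\ref{onevariable}, so $u$ is invertible, with the pointwise inverse.
When $i = 0$, it is also self-adjoint.
Setting $t = 1$ and taking symbols give, respectively,
\begin{equation*}
	\eps(u) = (T^0_f, T^\infty_f), \qquad \rho(u) = f^E.
\end{equation*}

Let $y = \beta([f^E])$.
By the right square of (\ref{diagram}), together with (\ref{defbeta}) and (\ref{generator}),
\begin{equation*}
	\rho_* \partial [u] = \partial [f^E] = b \times b \times y = \rho_*(e \times e \times y).
\end{equation*}
Hence $\partial [u] = e \times e \times y$ by Lemma~\ref{iso}.
The left square and (\ref{generator}) now give
\begin{equation*}
	\partial [(T^0_f, T^\infty_f)] = \eps_* \partial [u] = (-[p]) \times (-[p]) \times y = [p] \times [p] \times y.
\end{equation*}
By (\ref{defindex}), this says that $[T^{0,\infty}_f] = y$.
\qed

\medskip
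When $i = 1$ and $X$ is a point, $\beta$ is the three-dimensional winding number $W_3$, and we recover the numerical formula of \cite{Ha23}.

\begin{corollary}
If $f \colon \T^2 \to GL_n(\C)$ is rational and $T^{0,\infty}_f$ is Fredholm, then $\ind T^{0,\infty}_f = W_3(f^E)$.
\end{corollary}

\section{Symbols Preserving Real Structures}
\label{Sect.5}
In this section, we check that the proof respects real structures.
Let $i \in \{-1, 0, \ldots, 6\}$.
Let $C$ be the antiunitary operator on $\C^n$ given by complex conjugation if $i \leq 2$, and by the standard quaternionic structure if $i \geq 3$.
For a unital $C^*$-algebra $A$ with an antilinear involutive $*$-automorphism $\mathfrak{r}$, we write $a^\sharp = (\mathfrak{r} \otimes \Ad_C)(a)$ for $a \in A \otimes M_n(\C)$.
We say that an invertible element $a$ is of {\em type $i$} if
\begin{equation*}
	a^\sharp = a^* \ \ (i = -1, 3), \qquad a^\sharp = a \ \ (i = 0,1,4,5), \qquad a^\sharp = -a \ \ (i = 2,6),
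\end{equation*}
and if moreover $a = a^*$ when $i$ is even.
Here $n$ is even unless $i = \pm 1$, and is divisible by $4$ if $i = 4$.
By Boersema--Loring \cite{BL16}, an element of type $i$ defines a class in $KO_i(A)$, naturally in $A$.
These are the symmetries considered in \cite[Sect.~5]{Ha23}.

Let $X$ be a compact Hausdorff space with an involution, and let $\T$, $\D^2$ and $\tS$ carry complex conjugation.
For a space $Y$ with involution $\tau$, we equip $C(Y)$ with $\mathfrak{r}(F) = \overline{F \circ \tau}$, so that $KO_i(C(Y)) = KR^{-i}(Y)$.
Let $c$ be the conjugation of Fourier coefficients on $H^2$.
We equip $\TT$ with $\Ad_c$, and $\CC$ with $\Ad_c$ applied pointwise.
Then $\sigma$, $\eps$ and $\rho$ preserve the real structures.

The function $z$ is of type $1$, so $e$ and $b$ are defined in $KO_0$ and (\ref{generator}) holds there.
The class $b$ is now the Bott class of Atiyah's $(1,1)$-periodicity theorem \cite{At66}, and multiplication by it is again an isomorphism.
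Hence, for $f$ of type $i$, formulas (\ref{defindex}) and (\ref{defbeta}) describe the index $[T^{0,\infty}_f] \in KR^{-i+1}(X)$ and the projection
\begin{equation*}
	\beta \colon KR^{-i}(\tS \times X) \cong KR^{-i}(X) \oplus KR^{-i+1}(X) \to KR^{-i+1}(X).
\end{equation*}

\begin{theorem}[{cf.~\cite[Theorem~5.4]{Ha23}}]\label{real}
Let $f \colon \T^2 \times X \to GL_n(\C)$ be continuous and of type $i$.
Suppose that $f(x)$ is rational and $T^{0,\infty}_{f(x)}$ is Fredholm for every $x \in X$.
Then $f^E$ is of type $i$, and $[T^{0,\infty}_f] = \beta([f^E])$ in $KR^{-i+1}(X)$.
\end{theorem}
\begin{proof}
The antiunitary operator $U = c \otimes C$ satisfies $T_{g^\sharp} = U T_g U^*$ and $U k_z = k_{\bar{z}} C$.
So (\ref{berezin}) gives $(g^\sharp)^e = (g^e)^\sharp$, as well as $(g^*)^e = (g^e)^*$ and $(-g)^e = -g^e$.
Thus $f^E$ is of type $i$.
Since $g \mapsto T_g$ also commutes with these three operations, the element $u$ of Sect.~\ref{Sect.4.2} is of type $i$.
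The rest of Sect.~\ref{Sect.4} uses only homotopy invariance, the long exact sequence and the naturality of products.
These hold in $KO$-theory \cite{Sc93}, so the argument applies with $KO$ in place of $K$.
\end{proof}

\section{Continuous Symbols and Corner States}
\label{Sect.6}
The right-hand side of (\ref{berezin}) involves no factorization.
We use it to define the extended symbol without assuming rationality.

\begin{lemma}\label{continuous}
Let $g \in C(\T, M_n(\C))$ with $T_g$ invertible.
There is a unique continuous map $g^e \colon \D^2 \to GL_n(\C)$ satisfying {\upshape (\ref{berezin})}.
It extends $g$, and {\upshape (\ref{estimate})} holds for all such symbols.
\end{lemma}
\begin{proof}
Take matrix Laurent polynomials $g_m$ converging uniformly to $g$.
For large $m$, the operators $T_{g_m}$ are invertible and $T_{g_m}^{-1} \to T_g^{-1}$.
By (\ref{estimate}), the functions $(g_m^e)^{-1}$ converge uniformly on $\D^2$.
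The limit $B$ is continuous, equals $g^{-1}$ on $\T$, and equals $k_z^* T_g^{-1} k_z$ at $z \in D_+$.

Suppose that $B(z)v = 0$ with $z \in D_+$ and $v \in \C^n$.
Then $h = T_g^{-1} k_z v$ vanishes at $z$.
So $h = T_\theta h'$ with $h' \in H^2 \otimes \C^n$ and $\theta(\zeta) = (\zeta - z)/(1 - \bar{z}\zeta)$.
Since $\theta$ is scalar and $|\theta| = 1$ on $\T$, (\ref{product}) gives $T_g = T_\theta^* T_g T_\theta$.
Hence
\begin{equation*}
	T_g h' = T_\theta^* k_z v = \overline{\theta(z)}\, k_z v = 0.
\end{equation*}
It follows that $h' = 0$, and so $v = 0$.
Thus $B$ is invertible everywhere, and we put $g^e = B^{-1}$.
Uniqueness and (\ref{estimate}) follow from (\ref{berezin}).
\end{proof}

Formula (\ref{extended}) therefore defines $f^E$ for every continuous $f$ whose quarter-plane operators are Fredholm.
As before, $f^E$ depends continuously on $f$ and has the same symmetries as $f$.

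\begin{theorem}\label{general}
Theorems~\ref{main} and \ref{real} hold without the assumption that $f(x)$ is rational.
\end{theorem}
\begin{proof}
The Fej\'er means $f_m$ of $f$ in the variables $(z,w)$ are Laurent polynomials with coefficients in $M_n(C(X))$.
They converge to $f$ uniformly on $\T^2 \times X$.
Since the Fej\'er kernel is real and even, they satisfy the same symmetry relations as $f$.
Invertibility in $M_n(\Sigma(\TT) \otimes C(X))$ is an open condition, so for large $m$ the half-plane operators are invertible along the whole segment from $f_m$ to $f$.
By homotopy invariance, $[T^{0,\infty}_f] = [T^{0,\infty}_{f_m}]$ and $[f^E] = [f_m^E]$.
Now apply Theorem~\ref{main} or \ref{real} to $f_m$.
\end{proof}

The correspondence between gapped invariants and corner states in \cite[Theorem~6.2]{Ha23} is the index theorem for $X = \T^{d-2}$, applied to a Hamiltonian on $\Z^d$ or to its chiral block.
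Finite hopping range is assumed there to make the symbol rational.
By Theorem~\ref{general}, the correspondence holds for every translation-invariant Hamiltonian with continuous symbol and gapped edges, in each of the ten Altland--Zirnbauer classes.

\begin{thebibliography}{99}

\bibitem{At66}
M.~F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. Oxford Ser. (2) \textbf{17} (1966), 367--386.

\bibitem{At68}
M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford Ser. (2) \textbf{19} (1968), 113--140.

\bibitem{BHMS05}
P.~F. Baum, P.~M. Hajac, R.~Matthes and W.~Szyma\'nski, \emph{The $K$-theory of Heegaard-type quantum 3-spheres}, $K$-Theory \textbf{35} (2005), 159--186.

\bibitem{Be72}
F.~A. Berezin, \emph{Covariant and contravariant symbols of operators}, Math. USSR-Izv. \textbf{6} (1972), 1117--1151.

\bibitem{BL16}
J.~L. Boersema and T.~A. Loring, \emph{$K$-theory for real $C^*$-algebras via unitary elements with symmetries}, New York J. Math. \textbf{22} (2016), 1139--1220.

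\bibitem{CG81}
K.~F. Clancey and I.~Gohberg, \emph{Factorization of Matrix Functions and Singular Integral Operators}, Birkh\"auser, 1981.

\bibitem{CDS72}
L.~A. Coburn, R.~G. Douglas and I.~M. Singer, \emph{An index theorem for Wiener--Hopf operators on the discrete quarter-plane}, J. Differential Geom. \textbf{6} (1972), 587--593.

\bibitem{Co94}
A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{DHMZ}
F.~D'Andrea, P.~M. Hajac, T.~Maszczyk and B.~Zieli\'nski, \emph{Quantum CW-complexes in a Waldhausen category for unital $C^*$-algebras}, arXiv:2002.09015.

\bibitem{DH71}
R.~G. Douglas and R.~Howe, \emph{On the $C^*$-algebra of Toeplitz operators on the quarter-plane}, Trans. Amer. Math. Soc. \textbf{158} (1971), 203--217.

\bibitem{Dud77}
R.~V. Dudu\v{c}ava, \emph{Discrete convolution operators on the quarter plane and their indices}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977), 1125--1137.

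\bibitem{ENN93}
G.~A. Elliott, T.~Natsume and R.~Nest, \emph{The Heisenberg group and $K$-theory}, $K$-Theory \textbf{7} (1993), 409--428.

\bibitem{GK58}
I.~C. Gohberg and M.~G. Kre{\u\i}n, \emph{Systems of integral equations on the half-line with kernels depending on the difference of the arguments}, Uspehi Mat. Nauk \textbf{13} (1958), no.~2, 3--72.

\bibitem{Ha18}
S.~Hayashi, \emph{Topological invariants and corner states for Hamiltonians on a three-dimensional lattice}, Comm. Math. Phys. \textbf{364} (2018), 343--356.

\bibitem{Ha23}
S.~Hayashi, \emph{An index theorem for quarter-plane Toeplitz operators via extended symbols and gapped invariants related to corner states}, Comm. Math. Phys. \textbf{400} (2023), 429--462. Numbering refers to arXiv:2203.09117.

\bibitem{Ha25}
S.~Hayashi, \emph{Index theory and bulk-boundary correspondence for inversion-symmetric second-order topological insulators}, arXiv:2509.09240.

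\bibitem{HR00}
N.~Higson and J.~Roe, \emph{Analytic $K$-Homology}, Oxford University Press, 2000.

\bibitem{Pa90}
E.~Park, \emph{Index theory and Toeplitz algebras on certain cones in $\Z^2$}, J. Operator Theory \textbf{23} (1990), 125--146.

\bibitem{Sc93}
H.~Schr\"oder, \emph{$K$-Theory for Real $C^*$-Algebras and Applications}, Pitman Research Notes in Mathematics 290, Longman, 1993.

\bibitem{Sim67}
I.~B. Simonenko, \emph{Operators of convolution type in cones}, Mat. Sb. \textbf{74} (1967), 298--313.

\bibitem{Su67}
M.~A. \v{S}ubin, \emph{Factorization of matrix functions depending on a parameter in normed rings and related questions in the theory of Noetherian operators}, Mat. Sb. \textbf{73} (1967), 610--629.

\end{thebibliography}

\end{document}
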